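# Long-time stability of quasi-discrete microwave solitons in a left-handed coplanar waveguide with nonlinear split ring resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the lattice model of a left-handed coplanar waveguide in which both the shunt capacitors and the split ring resonators are nonlinear. Bright envelope solitons of amplitude $\epsilon$ are described by a nonlinear Schrödinger equation whose natural time scale is $\epsilon^{-2}$. We prove that they are orbitally stable in the full lattice for much longer. An envelope perturbation of relative size $\delta$, which may be independent of $\epsilon$, remains of that size up to times $\delta^{-4}\epsilon^{-6+\alpha}$, for any $\alpha>0$, provided that the pulse is launched with its bound harmonics. The soliton moves at a speed of order one and may interact resonantly with both frequency bands. For the published circuit parameters, the result covers all but finitely many carriers that support bright solitons.

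## I. Introduction

Left-handed (LH) transmission lines carry microwaves whose phase and group velocities are opposite. A compact realization is a coplanar waveguide (CPW) loaded with split ring resonators (SRRs) [1]. When its capacitances depend on the voltage, nonlinearity can balance dispersion and produce envelope solitons.

Veldes, Cuevas, Kevrekidis and Frantzeskakis [2] derived a two-component lattice model for this structure. Taking the SRRs to be linear, they reduced it formally to a nonlinear Schrödinger (NLS) equation and followed the resulting bright solitons numerically up to $t=10^7$. They left open both the case of nonlinear SRRs and the survival of the solitons over longer times. Later studies of LH lines [3] also combine formal expansions with simulations.

Rigorous results are available for related lattices. The NLS approximation has been justified on the time scale $\epsilon^{-2}$ for oscillator chains [4,5]. Special travelling pulses have been constructed by spatial dynamics, usually with small nondecaying tails [6,7], but these constructions do not address stability. Standing breathers of weakly coupled chains are stable for exponentially long times [8]. The closest result for moving solitons is due to Bernier and Faou [9] and concerns the discrete NLS equation near its continuum limit. In lattice units, their solitons have amplitude $\epsilon$ and speed $O(\epsilon)$, and are stable under smooth perturbations up to times $\epsilon^{-4+\alpha}$.

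A soliton with speed of order one presents a further difficulty. The usual stability proof [10] needs conservation of mass and momentum, and the SRR-CPW lattice conserves neither. Moreover, the soliton can convert LH radiation into right-handed (RH) radiation, and it can amplify pairs of waves. These resonances cannot be removed by a change of variables.

In this work we prove stability up to times $\epsilon^{-6+\alpha}$ under envelope perturbations of fixed relative size, and for longer times under smaller ones. Both nonlinearities are retained. To our knowledge, no stability result on such time scales was previously known for envelope solitons crossing a lattice at a speed of order one. The reason for stability is that the dangerous waves travel at a different velocity from the soliton, so their total interaction with it is small.

Several tools are borrowed. The control of the envelope follows Refs. [9,10]. The normal form follows the strategy of Bambusi and Grébert [11], in which terms with few distant modes are removed. The smoothing estimate is of interaction Morawetz type [12], in the frequency-localized spirit of Ifrim and Tataru [13]. The new part is the argument that keeps the spectrum confined near the carrier despite the resonances.

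Section II presents the model, the NLS reduction and the theorem. Section III contains the proof, and Sec. IV our conclusions. Three appendices treat the physical parameters, the perturbation scheme and the smoothing estimate.

## II. The model and its analytical consideration

### A. The nonlinear lattice model

In the normalization of Ref. [2], the line voltages $V_n$ and resonator voltages $U_n$, $n\in\mathbb Z$, obey

$$
\begin{aligned}
&\frac{d^2}{dt^2}(V_n+V_n^2)-\beta^2(V_{n+1}-2V_n+V_{n-1})+V_n=\beta^2(U_n-U_{n+1}),\\
&\frac{d^2}{dt^2}(U_n+\sigma U_n^2)+\gamma^2U_n=(\gamma^2-\mu^2)(V_n-V_{n-1}).
\end{aligned}\tag{1}
$$

Reference [2] gives the first difference in $n$ of the second equation, which is equivalent for square-summable voltages. We assume $\beta>0$ and $0<\mu<\gamma<1$. The SRR nonlinearity $\sigma$ is any real number.

Put $b=\beta\sqrt{\gamma^2-\mu^2}$, $U_n=b\beta^{-2}W_n$ and $\sigma'=b\beta^{-2}\sigma$. In terms of $\mathbf V=(V,W)$ and the charges $q=(V+V^2,W+\sigma'W^2)$, Eq. (1) reads $\ddot q=-M\mathbf V$. Here $M$ is the Fourier multiplier

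$$
M(\kappa)=\begin{pmatrix}1+4\beta^2\sin^2\frac\kappa2&-b(1-e^{i\kappa})\\-b(1-e^{-i\kappa})&\gamma^2\end{pmatrix}.\tag{2}
$$

Its eigenvalues satisfy $0<\omega_-^2\le\gamma^2<1\le\omega_+^2$ and give the LH and RH bands. We choose smooth periodic unit eigenvectors $\mathbf e_\pm(\kappa)$.

For small charges, $\mathbf V_n=\nabla\mathcal W(q_n)$ with $\mathcal W(q)=|q|^2/2+\cdots$ analytic. The system is therefore Hamiltonian, with

$$H=\tfrac12\langle\dot q,M^{-1}\dot q\rangle+\sum_n\mathcal W(q_n),$$

and small $\ell^2$ solutions exist for all time. Expanding $(M^{-1/4}q+iM^{-3/4}\dot q)/\sqrt2$ in the basis $\mathbf e_\pm$ gives canonical variables $z=(z_-,z_+)$. In these variables $i\dot z=\partial H/\partial\bar z$, and the quadratic part of $H$ is $H_2=\langle z,\omega z\rangle$.

A *mode* is a pair $\xi=(\pm,\kappa)$ with $\kappa\in\mathbb R/2\pi\mathbb Z$. It has frequency $\omega(\xi)=\omega_\pm(\kappa)$ and group velocity $v(\xi)=\omega_\pm'(\kappa)$. Relations between wavenumbers are understood modulo $2\pi$.

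The carrier is $\xi_0=(-,k)$ with $0<k<\pi$. We write $\Omega=\omega(\xi_0)$, $c=v(\xi_0)<0$ and $\mathbf e=\mathbf e_-(k)=(e_1,e_2)$. The distance $|\xi-\xi_0|$ is measured along the LH branch and is infinite for RH modes. Unmarked norms of sequences are $\ell^2$ norms.

### B. The quasi-discrete approximation and the NLS model

For $\mathbf V_n\approx\epsilon A(X,\tau)\,\mathbf e\,e^{i(kn-\Omega t)}+\text{c.c.}$, with $X=\epsilon(n-ct)$ and $\tau=\epsilon^2t$, the envelope equation is $iA_\tau+PA_{XX}+Q|A|^2A=0$. Its coefficients are (Appendix B)

$$
P=\tfrac12\omega_-''(k),\qquad Q=4\Omega^3\,\mathbf g^\dagger[M(2k)-4\Omega^2]^{-1}\mathbf g,\qquad\mathbf g=(e_1^2,\sigma'e_2^2).\tag{3}
$$

For $\sigma=0$, the pair $(P,Q/|e_1|^2)$ reproduces the explicit coefficients of Ref. [2], with both signs reversed by our phase convention. When $PQ>0$, the bright soliton has the profile $S(X)=\sqrt{2P/Q}\,\operatorname{sech}X$.

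Two modes are *linked with order* $j\in\mathbb Z$ if, for one choice of the sign,

$$
\omega(\xi)\pm\omega(\xi')=j\Omega,\qquad\kappa\pm\kappa'=jk.\tag{4}
$$

The minus sign describes frequency conversion, and the plus sign describes pair creation. Let $\mathcal K$ be the set of modes other than $\xi_0$ that take part in pair creation. We assume:

- **(A1)** $PQ>0$.
- **(A2)** $j\Omega\ne\omega_\pm(jk)$ for all $j\ge2$.
- **(A3)** $\mathcal K$ is finite, $v\ne c$ on $\mathcal K$, and no mode of $\mathcal K$ has a link of order $\pm1$.

Thus pair creation and three-wave resonances are both allowed, provided that they do not involve the same mode.

Every mode linked to a mode of $\mathcal K$ belongs to $\mathcal K$. Indeed, combining two relations (4) shows that it takes part in pair creation. It cannot be $\xi_0$, because by (A2) the only mode linked to $\xi_0$ is $\xi_0$ itself.

**Proposition.** *For the values $\beta=0.47$, $\gamma=0.66$, $\mu=0.58$ of Ref. [2], and for all nearby values, (A2) and (A3) hold for all but finitely many $k\in(0,\pi)$.*

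The proof is in Appendix A.

We next put the Hamiltonian in normal form. Let $\mathcal P_m$ be the class of real, translation-invariant, homogeneous polynomials of degree $m$ in $(z,\bar z)$ whose kernels decay faster than any power of the distances between sites. In Fourier variables, each factor of a monomial is a *leg*. It carries a mode $\xi_l$ and a sign $\iota_l$, equal to $+1$ for $z$ and $-1$ for $\bar z$. The coefficient, or *symbol*, is a smooth function on the set $\sum\iota_l\kappa_l=0$.

A monomial is *balanced* if $\sum\iota_l=0$; its degree is then at least four when $m\ge3$. In a vector field $\partial Z/\partial\bar z$, one leg is the output and the others are inputs.

**Lemma 1.** *Assume (A2) and fix $L\ge4$. There is $\rho_*>0$ such that, for every sufficiently small $\eta>0$, an analytic canonical map $\mathcal T$ near $0\in\ell^2$ gives*

$$
H\circ\mathcal T=H_2+\sum_{m=3}^LZ_m+\mathcal R,\qquad Z_m\in\mathcal P_m,\qquad\|\nabla\mathcal R(z)\|\lesssim\|z\|^L.\tag{5}
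$$

*One has $\|\mathcal T(z)-z\|_{\ell^p}\lesssim\|z\|_{\ell^\infty}\|z\|_{\ell^p}$ for $p=2,\infty$. The symbol of $Z_m$ is supported where $|\sum\iota_l\omega(\xi_l)|\le\eta$. Moreover:*

**(R)** *If all legs but one of a monomial of $Z_m$ lie within $r\le\rho_*$ of $\xi_0$, then it is balanced and the last leg lies within $Lr$ of $\xi_0$.*

*When all its legs equal $\xi_0$, the symbol of $Z_4$ is that of $-\frac{\Omega Q}4\sum_n|z_{-,n}|^4$.*

The map $\mathcal T$ adds to a wave packet its bound harmonics. From now on $z$ denotes the normal form variable, so the physical state is $\mathcal T(z)$.

### C. The quasi-discrete soliton solution

The wave packet with envelope $A$ is

$$[A]_n=\big(\epsilon\sqrt{2/\Omega}\,A(\epsilon n)e^{ikn},\,0\big).$$

**Theorem.** *Assume (A1)–(A3). Fix an integer $N\ge1$, $0<\alpha<1$ and $C_0>0$, and put $s=4N+6$. There are constants $\epsilon_0,\delta_0,C>0$, a map $\mathcal T$ as in Lemma 1, and profiles $S_\epsilon$ with $\|S_\epsilon-S\|_{H^1}\le C\epsilon$ and $\|S_\epsilon\|_{H^s}\le C$, with the following property. Let*

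$$
0<\epsilon<\epsilon_0,\qquad\epsilon^N\le\delta\le\delta_0,\qquad\lambda=\delta\epsilon^{3/2},\qquad\lambda^4\le\nu\le\lambda^2,
$$

*and suppose that*

$$
\|A_0-S_\epsilon\|_{H^1}\le\delta,\qquad\|A_0-S_\epsilon\|_{H^s}\le C_0,\qquad\|z(0)-[A_0]\|\le\nu.\tag{6}
$$

*Then, for $0\le t\le T:=\epsilon^\alpha/\nu$, there are a position $n_0(t)$ and a phase $\varphi(t)$ such that $|\dot n_0-c|\le C\epsilon$ and*

$$
\big\|z(t)-[e^{i\varphi}S_\epsilon(\cdot-\epsilon n_0)]\big\|_{\ell^p}\le C\epsilon^{1-1/p}\delta,\qquad p=2,\infty.\tag{7}
$$

*In particular, the voltages satisfy*

$$
\sup_n\Big|\mathbf V_n(t)-2\epsilon S\big(\epsilon(n-n_0)\big)\operatorname{Re}\big(\mathbf e\,e^{i(kn+\varphi)}\big)\Big|\le C\epsilon(\delta+\epsilon).\tag{8}
$$

The choice $\nu=\lambda^4$ gives

$$T=\delta^{-4}\epsilon^{-6+\alpha}.$$

For perturbations of fixed relative size, this is of order $\epsilon^{-6+\alpha}$. For the exact sech envelope $A_0=S$, it is of order $\epsilon^{-10+\alpha}$. Taking $\delta=\epsilon^N$ gives lifetimes exceeding any prescribed power of $1/\epsilon$. In each case the admissible initial states contain an open subset of $\ell^2$.

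## III. Stability analysis

### A. Setting of the proof

Let $\Pi_r$ be a smooth Fourier multiplier with values in $[0,1]$, equal to $1$ for $|\xi-\xi_0|\le r$ and to $0$ for $|\xi-\xi_0|\ge2r$. Put $\Pi_r^\perp=1-\Pi_r$. Splitting $A$ at frequency $r/\epsilon$ and using $\epsilon\sum_n|A(\epsilon n)|^2\lesssim\|A\|_{L^2}^2+\epsilon^2\|A'\|_{L^2}^2$ gives, for fixed $r$ and $j\ge1$,

$$
\|[A]\|_{\ell^p}\lesssim\epsilon^{1-1/p}\|A\|_{H^1},\qquad\|\Pi_r^\perp[A]\|\lesssim\epsilon^{j+1/2}\|A\|_{H^j}.\tag{9}
$$

Set $L=4s$, $J=2\lceil4s/\alpha\rceil$ and $\theta=\epsilon^{\alpha/4}$. The remaining constants are independent of $\epsilon,\delta,\nu$ and are chosen in the following order. The constant $C_1$, from Lemma 2 below, depends only on the dispersion relation.

1. Choose $\rho$ small and put $R_j=(2L)^{J+1-j}\rho$ for $0\le j\le J$. We require $4R_0\le\rho_*$, and $|\omega_-''|\ge|P|$ within $4R_0$ of $\xi_0$. Section III B imposes one more smallness condition.

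2. Choose smooth cutoffs $\chi_0,\dots,\chi_s$, each equal to $1$ near $\mathcal K$ and supported where $v\ne c$. We require that every link from $\operatorname{supp}\chi_j$, $j\ge1$, has order different from $\pm1$ and ends in the interior of $\{\chi_{j-1}=1\}$. This is possible by compactness, since $\mathcal K$ is closed under links.

3. Choose $\eta$ and $r$ small. We require $4Lr<\rho$, and that $|v-c|\ge C_1r$ and $|\xi-\xi_0|>2Lr$ on every $\operatorname{supp}\chi_j$. Put $r_j=a^{j-J}r$, where $a=\max(4L,C_1/|P|)$.

Consider a monomial of $Z_m$ whose legs, except for two legs $\xi$ and $\xi'$, lie within $2r$ of $\xi_0$. Then (4) holds up to $O(\eta+r)$, with the plus sign exactly when these two legs have equal signs, and with $j=\pm1$ if $m=3$. By compactness, we may take $\eta$ and $r$ so small that:

- **(L1)** If $\xi\in\operatorname{supp}\chi_j$ with $j\ge1$, then $m\ge4$ and $\chi_{j-1}(\xi')=1$.
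- **(L2)** If the two legs have equal signs, then either both lie within $\rho$ of $\xi_0$, or $m\ge4$ and $\chi_s(\xi)=\chi_s(\xi')=1$.

Write $y=\Pi_\rho z$ and $y^\perp=z-y$. Then $y=[A]$ for a unique $A(t)$ with spectrum in $|p|\le2\rho/\epsilon$. Let $d(t)$ be the $H^1$ distance from $A(t)$ to the set of translates and phase rotations of $S_\epsilon$, which is constructed in Sec. III B. By (6) and (9), $d(0)\le2\delta$ and $\|y^\perp(0)\|\le2\nu$ for small $\epsilon$.

We work on the largest subinterval $[0,T_*]$ of $[0,T]$ on which

$$
d(t)\le2C_*\delta,\qquad\|y^\perp(t)\|\le3\nu.\tag{10}
$$

The constant $C_*$ is fixed in Sec. III B. We shall improve both inequalities, which proves $T_*=T$.

By (9) and (10), for each fixed $r'>0$,

$$
\|z\|\lesssim\epsilon^{1/2},\qquad\|z\|_{\ell^\infty}\lesssim\epsilon,\qquad\|\Pi_{r'}^\perp z\|\lesssim\lambda.\tag{11}
$$

Since $\nu\ge\epsilon^s$, we have $T\le\epsilon^{-s}$, and the equation of motion is

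$$
i\dot z=\omega z+\sum_m\partial_{\bar z}Z_m+O(\nu^2)\quad\text{in }\ell^2.\tag{12}
$$

A form in $\mathcal P_m$ is bounded by the $\ell^2$ norms of any two arguments times the $\ell^\infty$ norms of the others. Its vector field is bounded in $\ell^2$ by the $\ell^2$ norm of one input times the $\ell^\infty$ norms of the others. We use these bounds without further comment.

### B. Control of the envelope

Let $I_0=\|z\|^2$. Let $I_1=\langle z,\tilde p\,z\rangle$, where the smooth real multiplier $\tilde p$ equals $\kappa-k$ within $2L\rho$ of $\xi_0$. The Poisson brackets of $Z_m$ with $I_0$ and $I_1$ contain the factors $\sum\iota_l$ and $\sum\iota_l\tilde p(\xi_l)$, respectively.

By (R), both factors vanish when at most one leg lies beyond $2\rho$. Every surviving term therefore contains two factors $y^\perp$, so $\dot I_0,\dot I_1=O(\nu^2)$. The total change of each quantity is $O(T\nu^2)=O(\epsilon^\alpha\lambda^2)$.

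The Hamiltonian is exactly conserved. Replacing $z$ by $y$ in any of these three quantities, and dropping $\mathcal R$, costs $O(\epsilon^{1/2}\nu)$. Since $\nu\le\lambda^2=\delta^2\epsilon^3$ and $I_0(y)=2\epsilon\Omega^{-1}\|A\|_{L^2}^2$, the functional

$$
G_\epsilon(A)=\frac{\Omega}{2P\epsilon^3}\Big(H_2+\sum_mZ_m-\Omega I_0-cI_1\Big)([A])+\|A\|_{L^2}^2+C_2\big(\|A\|_{L^2}^2-\|S\|_{L^2}^2\big)^2
$$

satisfies

$$
G_\epsilon(A(t))-G_\epsilon(A(0))=o(\delta^2),\tag{13}
$$

uniformly as $\epsilon\to0$. Here $C_2$ is a large constant.

By (R), only balanced monomials contribute to $G_\epsilon$, and $\sum\iota_l(\kappa_l-k)=0$ holds as an equality of real numbers. Hence $G_\epsilon$ is invariant under phase rotations and all real translations. Expanding the symbols at $\xi_0$ shows that $G_\epsilon$ is a perturbation of

$$
G(A)=\int\Big(|A'|^2+|A|^2-\frac Q{2P}|A|^4\Big)dX+C_2\big(\|A\|_{L^2}^2-\|S\|_{L^2}^2\big)^2.
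$$

In the envelope wavenumbers $p_l$, the symbols of the perturbation are:

- $O(\epsilon|p|^3)$ in degree two, with a constant depending only on $\omega$;
- $O(\epsilon\sum|p_l|)$ in degree four;
- $O(\epsilon^2)$ in higher degrees.

We extend these symbols by zero outside $|p_l|\le2\rho/\epsilon$. This defines $G_\epsilon$ on all of $H^1$ and preserves its symmetries. On bounded sets, $G_\epsilon-G$ has $C^2$ norm at most $C\rho+C_{\rho,\eta}\epsilon$. Also, $\|G_\epsilon'(S)\|_{H^{-1}}\lesssim\epsilon$.

The profile $S$ is a critical point of $G$. Weinstein's coercivity estimate [10] states that the Hessian of the integral in $G$ is $H^1$-coercive on the real orthogonal complement of $S$, $iS$ and $S'$. For large $C_2$, the Hessian of $G$ is therefore coercive on $\Sigma=\{iS,S'\}^\perp$.

For small $\rho$ and $\epsilon$, it follows that $G_\epsilon$ is uniformly convex on a fixed neighbourhood of $S$ in $S+\Sigma$. It has a minimizer $S_\epsilon$ there, with $\|S_\epsilon-S\|_{H^1}\lesssim\epsilon$. By the implicit function theorem, every function near the orbit of $S$ can be moved into $S+\Sigma$ by a translation and a rotation. Thus $S_\epsilon$ is a critical point in $H^1$, and near its orbit

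$$
C^{-1}d^2\le G_\epsilon(A)-G_\epsilon(S_\epsilon)\le Cd^2.\tag{14}
$$

The Euler–Lagrange equation has a linear symbol comparable to $1+p^2$ and nonlinear terms with uniformly bounded symbols. It gives uniform bounds on $S_\epsilon$ in every $H^j$ by induction on $j$.

Equations (13) and (14) yield $d(t)\le C_*\delta$, with $C_*$ determined by the constant in (14), provided that $\delta_0$ and $\epsilon_0$ are small. This improves the first inequality in (10).

### C. Radiation near the carrier

Let $K(n)=(1+n^2)^{-1}$ and $\varrho=K*|z|^2$, so that $0<\varrho\lesssim\epsilon^2$. On a time interval $I\subset[0,T_*]$, define

$$
\|\psi\|_\varrho^2=\int_I\sum_n\varrho|\psi|^2dt,\qquad\|f\|_{1/\varrho}^2=\int_I\sum_n\varrho^{-1}|f|^2dt.
$$

Since $\varrho(n+m)\lesssim(1+m^2)\varrho(n)$, smooth multipliers are bounded in both norms.

Suppose that $m\ge4$ and that all inputs of a term $f$ of $\partial_{\bar z}Z_m$, except for one input $w$, are smooth multipliers applied to $z$. The decay of the kernel gives $|f|\lesssim(K*|z|)^2(K*|w|)\lesssim\varrho\,(K*|w|)$. Since $K*\varrho\lesssim\varrho$, we obtain

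$$
\|f\|_{1/\varrho}\lesssim\|w\|_\varrho.\tag{15}
$$

Likewise, a form in $\mathcal P_m$, $m\ge4$, with two exceptional arguments $w,w'$ has time integral $O(\|w\|_\varrho\|w'\|_\varrho)$.

The next estimate, proved in Appendix C, measures how little a wave with a different velocity overlaps the pulse.

**Lemma 2.** *There is a constant $C_1$, depending only on $\omega$, with the following property. Fix $r'>0$ and a compact set of modes on which $|v-c|\ge C_1r'$. If $\psi$ has spectrum in this set and $i\dot\psi=\omega\psi+f_1+f_2$ on $I$, then, for small $\epsilon$,*

$$
\|\psi\|_\varrho^2\lesssim\epsilon\|\psi\|_{L^\infty\ell^2}^2+\int_I\|\Pi_{r'}^\perp z\|_{\ell^4}^2\|\psi\|_{\ell^4}^2dt+\epsilon^2\|f_1\|_{1/\varrho}^2+\epsilon\|f_2\|_{L^1\ell^2}^2.\tag{16}
$$

We apply it to $w_j=(\Pi_{R_j}-\Pi_{r_j})z$. The spectra of these functions lie in the shrinking sets $\Gamma_j=\{r_j\le|\xi-\xi_0|\le2R_j\}$. Define

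$$
\|\psi\|_{\mathcal X}=\|\psi\|_{L^\infty\ell^2}+\|\psi\|_{L^8\ell^4}+\theta^{-1/2}\|\psi\|_\varrho.
$$

**Lemma 3.** *Let $1\le j\le J$. If $\|w_{j-1}\|_{\mathcal X}\lesssim\theta^{-1/2}\lambda$ on $I=[t_0,t_1]$, then on the same interval*

$$
\|w_j\|_{\mathcal X}\lesssim B:=\|w_j(t_0)\|+\nu+\theta\|w_{j-1}\|_{\mathcal X}.\tag{17}
$$

*Proof.* We first identify the source in the equation for $w_j$. Insert $z=y+y^\perp$ in (12). Terms with two or more inputs $y^\perp$ are $O(\nu^2)$.

In every other term, the output and all inputs but one lie within $2R_j$ of $\xi_0$. By (R), $m\ge4$ and the last input lies within $2LR_j=R_{j-1}$. Up to $O(\nu^2)$, we may thus discard $Z_3$ and replace $z$ by

$$\Pi_{R_{j-1}}z=\Pi_{r_{j-1}}z+w_{j-1}.$$

Terms containing no $w_{j-1}$ have output within $2Lr_{j-1}<r_j$ of $\xi_0$, and do not contribute. By (15), $i\dot w_j=\omega w_j+f_1+f_2$, where both sources have spectrum in $\Gamma_j$ and

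$$
\|f_1\|_{1/\varrho}\lesssim\theta^{1/2}\|w_{j-1}\|_{\mathcal X},\qquad\|f_2\|_{L^1\ell^2}\lesssim T\nu^2\le\nu.\tag{18}
$$

On $\Gamma_j$ we have $|v-c|\ge|P|r_j\ge C_1r_{j-1}$, so Lemma 2 applies with $r'=r_{j-1}$. Now $\Pi_{r_{j-1}}^\perp z=w_{j-1}+O(\nu)$ in $\ell^2$, and $T^{1/2}\lambda^2\le\theta^2$ because $\nu\ge\lambda^4$. Hölder's inequality bounds the integral in (16) by a constant times

$$
T^{1/2}\theta^{-1}\lambda^2\|\psi\|_{L^8\ell^4}^2+T\nu^2\|\psi\|_{L^\infty\ell^2}^2\lesssim\theta\big(\|\psi\|_{L^8\ell^4}^2+\|\psi\|_{L^\infty\ell^2}^2\big).\tag{19}
$$

Since $\omega''\ne0$ near $\Gamma_j$, van der Corput's lemma gives $\ell^1\to\ell^\infty$ decay at rate $|t|^{-1/2}$ for these frequencies. Hence the Strichartz estimate $\|e^{-i\omega t}\psi_0\|_{L^8\ell^4}\lesssim\|\psi_0\|$ holds for $\psi_0$ with spectrum in $\Gamma_j$ [14]. For such free waves, (16) and (19) give $\|e^{-i\omega t}\psi_0\|_\varrho\lesssim\theta^{1/2}\|\psi_0\|$. By duality,

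$$
\Big\|\int_{I'}e^{i\omega t}f_1\,dt\Big\|\lesssim\theta^{1/2}\|f_1\|_{1/\varrho}\qquad\text{for every }I'\subset I.
$$

The Christ–Kiselev lemma [15] states that an integral operator bounded from $L^p_t$ to $L^q_t$, with $p<q$, remains bounded when restricted to earlier source times. We use it with $p=2$ and $q=8$. Duhamel's formula and (18) then give $\|w_j\|_{L^\infty\ell^2}+\|w_j\|_{L^8\ell^4}\lesssim B$. Finally, (16), (18) and (19), applied to $w_j$ itself, give $\|w_j\|_\varrho^2\lesssim\theta B^2$. ∎

We use Lemma 3 in two stages. The first lengthens the time interval. We claim that, for $j\le J/2$,

$$\|w_j\|_{\mathcal X}\lesssim\lambda\quad\text{on every interval of length at most }\theta^{-j}.$$

For $j=0$ this follows from (11). An interval of length $\theta^{-j}$ consists of $O(\theta^{-1})$ intervals of length $\theta^{-j+1}$, so the claim for $j-1$ gives $\|w_{j-1}\|_{\mathcal X}\lesssim\theta^{-1/2}\lambda$ on it. Equations (11) and (17) then prove the claim for $j$. Since $\theta^{-J/2}\ge\epsilon^{-s}\ge T$, the bound for $j=J/2$ holds on all of $[0,T_*]$.

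The second stage reduces the amplitude. On $[0,T_*]$ we have $\|w_j(0)\|\lesssim\nu$, by (6) and (9). Another $J/2$ applications of (17) give $\|w_J\|_{\mathcal X}\lesssim\nu+\theta^{J/2}\lambda\lesssim\nu$. With $w=\Pi_r^\perp z=w_J+\Pi_{R_J}^\perp z$, we conclude that

$$
\|w\|_{L^\infty\ell^2}\lesssim\nu,\qquad\|w_J\|_\varrho^2\lesssim\theta\nu^2.\tag{20}
$$

### D. Radiation far from the carrier

We first estimate the waves that can be created in pairs. Let $u_j=\chi_jz=\chi_jw$, and insert $z=\Pi_rz+w$ in the equation for $u_j$.

Terms without $w$ vanish by (R). Terms with two or more inputs $w$ are $O(\nu^2)$. By (L1), a term with exactly one input $w$ has $m\ge4$, and that input may be replaced by $u_{j-1}$. Equations (15), (16) and (20) therefore give

$$
\|u_j\|_\varrho^2\lesssim\epsilon\nu^2+T\nu^4+\epsilon^2\|u_{j-1}\|_\varrho^2\lesssim\epsilon\nu^2+\epsilon^2\|u_{j-1}\|_\varrho^2.
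$$

Starting from the crude bound $\|u_0\|_\varrho^2\lesssim\epsilon^2T\nu^2\le\epsilon^{-s}\nu^2$, we obtain

$$
\|u_s\|_\varrho^2\lesssim\epsilon\nu^2.\tag{21}
$$

Now let $E=\|y^\perp\|^2=\langle z,\chi z\rangle$, where $\chi=(1-\Pi_\rho)^2$. Up to $O(\nu^3)$, the derivative $\dot E$ is a sum of forms whose symbols are those of $Z_m$ multiplied by $\pm i\sum\iota_l\chi(\xi_l)$. Insert $z=\Pi_rz+w$ again, and note that $\chi=0$ on the spectrum of $\Pi_rz$. There are four cases.

1. *At most one factor $w$.* By (R), all legs lie within $2Lr<\rho$ of $\xi_0$, so the term vanishes.

2. *At least three factors $w$.* The time integral is $O(T\nu^3)=O(\epsilon^\alpha\nu^2)$.

3. *Exactly two factors $w$, with opposite signs.* The symbol contains $\chi(\xi)-\chi(\xi')$. This vanishes if both legs lie beyond $2\rho$, which disposes of the resonant conversions between the bands. Otherwise (R) shows that the monomial is balanced, so $m\ge4$, and both legs are on the LH branch with $|\kappa-\kappa'|\le2Lr$. For the symbol to be nonzero, both must then lie at distances between $\rho/2$ and $3\rho$ from $\xi_0$. Both factors can be replaced by $w_J$, and (20) bounds the time integral by $O(\theta\nu^2)$.

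4. *Exactly two factors $w$, with equal signs.* By (L2), either $\chi$ vanishes on both legs, or $m\ge4$ and both factors can be replaced by $u_s$. Equation (21) bounds the time integral by $O(\epsilon\nu^2)$.

Thus $E(t)\le4\nu^2+O(\theta\nu^2)<9\nu^2$ for small $\epsilon$. This improves the second inequality in (10), and so $T_*=T$.

Choose $\varphi$ and $n_0$ so that $\tilde A=e^{-i\varphi}A(\cdot+\epsilon n_0)\in S+\Sigma$. Convexity gives $\|\tilde A-S_\epsilon\|_{H^1}\lesssim\delta$, and (7) follows from (9) and (10). Estimate (8) follows from (7), from $\|\mathcal T(z)-z\|_{\ell^\infty}\lesssim\epsilon^2$, and from expanding the multiplier $\omega_-^{1/2}\mathbf e_-$ at $k$.

It remains to find the velocity. By (R), $\partial_{\bar z}Z_3(y)=0$, so the nonlinear terms in (12) are $O(\epsilon^{5/2})$. Hence $A_t+i\Omega A+\epsilon cA_X=O(\epsilon^2)$ in $H^{-1}$, or

$$
\tilde A_t=-i(\dot\varphi+\Omega)\tilde A+\epsilon(\dot n_0-c)\tilde A_X+O(\epsilon^2).
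$$

The left side is orthogonal to $iS$ and $S'$. Pairing with these two functions gives a uniformly invertible linear system, and hence $\dot n_0-c=O(\epsilon)$. The theorem is proved. ∎

## IV. Discussion and Conclusions

The bright solitons predicted in Ref. [2] exist as long-lived backward waves of the SRR-CPW lattice, including when the resonators are nonlinear. They tolerate envelope perturbations of fixed relative size up to times $\epsilon^{-6+\alpha}$. For comparison, the NLS scale is $\epsilon^{-2}$, and the time reached for slow solitons of the discrete NLS equation in Ref. [9] is $\epsilon^{-4+\alpha}$.

With the values $\epsilon=0.02$ and time unit $50$ ps used in Ref. [2], $\epsilon^{-6}$ corresponds to almost one second. This figure only indicates a scale, since we have not computed $\epsilon_0$, $\delta_0$ or $C$.

The theorem concerns an infinite, lossless line. It also requires the initial pulse to include its bound harmonics up to the error $\nu$. The leading-order ansatz alone has an error of order $\epsilon^{3/2}$ and is not covered. Treating it would require control of the free waves emitted at launch.

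We do not claim that the time $T$ is optimal. The restriction $T\ll\lambda^{-4}$ comes from the self-interaction of the radiation in (19), and the modified densities of Ref. [13] might relax it. The exceptional carriers and the effect of disorder also remain to be studied.

## Appendix A: The resonance conditions for the SRR-CPW parameters

The dispersion relation is

$$
4\beta^2\sin^2\frac\kappa2=F(\omega^2),\qquad F(x)=\frac{(x-1)(x-\gamma^2)}{x-\mu^2},
$$

and differentiation gives

$$v^2=\frac{F(4\beta^2-F)}{4\omega^2F'^2}.$$

Put $B_0=\sqrt{(1-\mu^2)(\gamma^2-\mu^2)}$ and $\omega^2=\mu^2+B_0e^\zeta$. The two bands are $\zeta_0\le\pm\zeta\le\zeta_1$ for suitable $0<\zeta_0<\zeta_1$, and

$$
v^2\propto\frac{e^{2\zeta}(\cosh\zeta_1-\cosh\zeta)}{\mu^2+B_0e^\zeta}\cdot\frac{\cosh\zeta-\cosh\zeta_0}{\sinh^2\zeta}.
$$

The first factor is log-concave. The logarithm of the second has second derivative

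$$
-\tfrac14\Big(\operatorname{csch}^2\tfrac{\zeta-\zeta_0}2+\operatorname{csch}^2\tfrac{\zeta+\zeta_0}2-2\operatorname{csch}^2\tfrac\zeta2\Big)-\tfrac12\operatorname{sech}^2\tfrac\zeta2<0,
$$

by convexity of $\operatorname{csch}^2$ on each half-line. On each branch, $|v|$ therefore has a single critical point in $(0,\pi)$, which is a nondegenerate maximum. Since $F'\ne0$ on the bands, $\omega_\pm''\ne0$ at $0$ and $\pi$.

For the parameters of the Proposition, the bands are $[0.614\ldots,0.66]$ and $[1,1.393\ldots]$. We need two velocity bounds.

- On the LH band, $|F'|>5.6$ and $F(4\beta^2-F)\le4\beta^4$. Thus $|v|<0.07$.
- For RH frequencies in $[2\omega_-(\pi),2\gamma]$, we have $0<F'<1$ and $F(4\beta^2-F)>0.13$. Thus $|v|>0.13$.

Each forbidden relation below is the vanishing of one of finitely many functions analytic on $0\le k\le\pi$. It suffices to show that none of them vanishes at $k=0$, where $\Omega=\gamma$.

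*Harmonics.* For $j\ge2$, $j\gamma$ equals neither $\gamma$ nor $1$. This proves the assertion about (A2). We now assume (A2) and $P\ne0$.

*Equal velocities.* Besides $\xi_0$, exactly one LH mode and two RH modes have velocity $c$. They depend analytically on $k\in[0,\pi]$; at the LH inflection point this follows from the Morse lemma. At $k=0$ they are $(-,\pi)$, $(+,\pi)$ and $(+,0)$.

Such a mode belongs to $\mathcal K$ only if $\omega(\xi)+\omega_\pm(jk-\kappa)=j\Omega$ for some $j$. At $k=0$ the possible left sides are, to three decimals,

$$1.229,\quad1.660,\quad2.000,\quad2.008,\quad2.787.$$

None is a multiple of $0.66$. Hence $v\ne c$ on $\mathcal K$, except for finitely many $k$.

For the remaining $k$, the set $\mathcal K$ is finite. Otherwise, analyticity in $\kappa$ would make it contain a whole branch apart from $\xi_0$, and hence a mode with velocity $c$.

*Links of order $\pm1$.* We have $2\omega_-(\pi)>\gamma$, and both bands are narrower than $\omega_-(\pi)$. The only such links are therefore

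$$\omega_+(\kappa)=\omega_-(\kappa-k)+\Omega.$$

The right side lies in $[2\omega_-(\pi),2\gamma]$, inside the RH band. By the velocity bounds, there is exactly one solution in each of $(-\pi,0)$ and $(0,\pi)$, and it is analytic in $k$.

If either linked mode is in $\mathcal K$, then $(+,\kappa)\in\mathcal K$, so $\omega_+(\kappa)+\omega_\pm(jk-\kappa)=j\Omega$ for some $j$. At $k=0$ we have $\omega_+(\kappa)=\omega_-(\kappa)+\gamma$, so this would make $2\omega_-(\kappa)/\gamma$ an integer. That number lies in $(1.8,2]$. It would follow that $\kappa=0$ and $1=2\gamma$, which is false.

All the numerical conditions used are open in $(\beta,\gamma,\mu)$. This proves the Proposition. ∎

Condition (A1) is also met on open intervals. For example, at $\sigma=0$ and $k=\pi/2$ one has $\Omega^2\approx0.394$ and $P>0$. Both $\gamma^2-4\Omega^2$ and $\det[M(\pi)-4\Omega^2]$ are negative, so (3) gives $Q>0$.

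## Appendix B: The perturbation scheme

The Taylor terms of $H$ belong to the classes $\mathcal P_m$. The Poisson bracket maps $\mathcal P_m\times\mathcal P_{m'}$ into $\mathcal P_{m+m'-2}$, and the bracket with $H_2$ multiplies a symbol by $\pm i\Delta$, where $\Delta=\sum\iota_l\omega(\xi_l)$.

Let $\phi$ be an even smooth cutoff, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. At degree $m$, multiply the current symbol by $(1-\phi(\Delta/\eta))/(\pm i\Delta)$. The result defines a generator in $\mathcal P_m$. With the appropriate sign, its time-one flow replaces the degree-$m$ symbol by $\phi(\Delta/\eta)$ times that symbol and leaves lower degrees unchanged.

The vector field of each generator is polynomial and bounded in $\ell^p$ by $C\|z\|_{\ell^\infty}^{m-2}\|z\|_{\ell^p}$. Composing the flows for $m=3,\dots,L$ gives $\mathcal T$ and its estimate. The remainder is analytic and vanishes to order $L+1$, which proves (5).

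For (R), note that the wavenumber and frequency of the last leg are within $O(Lr+\eta)$ of $(jk,j\Omega)$ for an integer $|j|<L$. If $\rho_*$ and $\eta$ are small, positivity of $\omega$ and (A2) force $j=1$ and put this leg on the LH branch. The monomial is then balanced, and conservation of wavenumber gives the distance bound. We also take $L^2\rho_*<\pi$, so that no nonzero multiple of $2\pi$ occurs in this conservation law.

To identify the quartic coefficient, observe that the transformation also acts on $\ell^\infty$, because all kernels are summable. By (R), a plane wave at $\xi_0$ solves the truncated normal form, with a frequency shift determined by that coefficient. Its image solves (1) through cubic order and has the form

$$
\mathbf V=a_1\mathbf e\,e^{i\vartheta}+\mathbf V^{(2)}e^{2i\vartheta}+\text{c.c.}+O(|a_1|^3),\qquad\vartheta=kn-\Omega't.
$$

There is no mean term because $M(0)$ is invertible. The second harmonic of $\ddot q=-M\mathbf V$ gives

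$$\mathbf V^{(2)}=4\Omega^2a_1^2[M(2k)-4\Omega^2]^{-1}\mathbf g.$$

Projecting the first harmonic on $\mathbf e$ gives $(\Omega^2-\Omega'^2)a_1=2\Omega^2\bar a_1\,\mathbf g^\dagger\mathbf V^{(2)}$ at cubic order. Thus $\Omega'=\Omega-Q|a_1|^2$ to leading order, with $Q$ as in (3). Since $|z_-|^2=2|a_1|^2/\Omega$ to leading order, the coefficient is $-\Omega Q/4$. ∎

## Appendix C: The smoothing estimate

For $\ell\ge1$, put $K_\ell(x)=\ell/(\ell^2+x^2)$ and

$$
h(x,t)=\sum_m\arctan\Big(\frac{x-m}\ell\Big)|z_m(t)|^2,\qquad\varrho_\ell=\partial_xh=K_\ell*|z|^2.
$$

Then $|h|\lesssim\epsilon$, and $\varrho_\ell$ is comparable to $\varrho$ for fixed $\ell$. We choose $\ell$ large in terms of the fixed cutoffs, and then $\epsilon$ small.

Let $\Theta$ be $\varrho_\ell$ or a translate of $K_\ell$, and let $g$ be a primitive of $\Theta$. We have $|\Theta(x+x')/\Theta(x)-1|\lesssim(1+x'^2)/\ell$ uniformly. For a smooth multiplier $\mathsf a$ with kernel $\check{\mathsf a}$, the commutator $i[\mathsf a,g]$ has kernel $i\check{\mathsf a}(n-m)(g(m)-g(n))$. The multiplier $\mathsf a'$ has kernel $-in\check{\mathsf a}(n)$. Schur's test therefore gives

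$$
i[\mathsf a,g]=\Theta^{1/2}\big(\mathsf a'+O(\ell^{-1})\big)\Theta^{1/2},\qquad\Theta^{1/2}\mathsf a\,\Theta^{-1/2}=\mathsf a+O(\ell^{-1}),\tag{C1}
$$

with errors measured in the operator norm on $\ell^2$.

We first compute $\partial_th$ from (12). With $\Theta=K_\ell(x-\cdot)$, the linear term contributes

$$-\big\langle\Theta^{1/2}z,\big(v+O(\ell^{-1})\big)\Theta^{1/2}z\big\rangle.$$

The multiplier $(v-c)\Pi_{r'}$ has norm $O(r')$, with a constant depending only on $\omega$. By (C1),

$$\|\Pi_{r'}^\perp\Theta^{1/2}z\|\le\|\Theta^{1/2}\Pi_{r'}^\perp z\|+O(\ell^{-1})\varrho_\ell^{1/2}.$$

A balanced monomial contributes its kernel multiplied by $\sum_l\iota_lg(n_l)$, up to a constant of modulus one. Since $\sum\iota_l=0$, only differences of $g$ occur. These are bounded by $\Theta(n_1)$ times a polynomial in the distances between sites, so the contribution is $O(\epsilon^2\varrho_\ell)$.

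By (R), the vector field of an unbalanced monomial vanishes when all its inputs are $y$. It is therefore $O(\epsilon\nu)$ in $\ell^2$ and contributes $O(\epsilon^{3/2}\nu)$. The remainder in (12) is smaller.

Collecting these bounds and using Young's inequality, we obtain

$$
|\partial_th+c\varrho_\ell|\le\tfrac14C_1r'\varrho_\ell+C\,K_\ell*|\Pi_{r'}^\perp z|^2+C\epsilon^{3/2}\nu,\tag{C2}
$$

where $C_1$ depends only on $\omega$.

Now split $\psi$ by smooth multipliers according to the sign of $v-c$. These multipliers are bounded in all the norms in (16), so it suffices to treat each part separately. Suppose that $v-c\ge C_1r'$ on the spectrum of $\psi$; for the other part, replace $h$ by $-h$ below.

Choose a smooth multiplier that equals $v-c$ on this part of the given compact set and is at least $C_1r'/2$ everywhere. By (C1),

$$
\big\langle\psi,(i[\omega,h]-c\varrho_\ell)\psi\big\rangle\ge\big(\tfrac12C_1r'-O(\ell^{-1})\big)\sum_n\varrho_\ell|\psi|^2.
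$$

Together with (C2), this gives, for large $\ell$,

$$
\frac d{dt}\langle\psi,h\psi\rangle\ge\tfrac18C_1r'\sum_n\varrho_\ell|\psi|^2-C\|\Pi_{r'}^\perp z\|_{\ell^4}^2\|\psi\|_{\ell^4}^2-C\epsilon^{3/2}\nu\|\psi\|^2-C\epsilon\sum_n|\psi|\,|f_1+f_2|.
$$

Integrate over $I$, using $|\langle\psi,h\psi\rangle|\lesssim\epsilon\|\psi\|^2$ and $T\nu\le1$. The last term contributes at most

$$C\epsilon\big(\|\psi\|_\varrho\|f_1\|_{1/\varrho}+\|\psi\|_{L^\infty\ell^2}\|f_2\|_{L^1\ell^2}\big).$$

Young's inequality now yields (16). ∎
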